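# A short construction of a Cartan connection for elliptic and hyperbolic CR manifolds of codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ezhov, Isaev and Schmalz reduced elliptic and hyperbolic CR structures of CR dimension and codimension two to absolute parallelisms that are equivariant up to an error term. We give a short, self-contained proof of their theorem, with error term zero. It treats both types at once and uses no prolongation, Lie algebra cohomology or Bianchi identity. The whole computation is carried out with 3×3 matrices.

## 1. Introduction

### 1.1 The theorem

Fix $\delta=\pm1$ and let $\mathfrak A=\mathbb C[j]/(j^2-\delta)$. This is the algebra $\mathfrak A^\delta$ of [EIS]. It has two commuting involutions,
$$\overline{a+bj}=\bar a+\bar bj,\qquad (a+bj)'=a-bj .$$
Put $\mathfrak A_{\mathbb R}=\mathbb R+\mathbb Rj$. As a complex algebra $\mathfrak A\cong\mathbb C\times\mathbb C$, and the prime exchanges the two factors. In particular the group of units $\mathfrak A^*$ is connected.

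Let $\mathcal C^\delta$ be the class of smooth integrable CR manifolds of CR dimension 2 and codimension 2 whose Levi form is at each point equivalent to
$$z\bar z=(|z_1|^2+\delta|z_2|^2)+(z_1\bar z_2+z_2\bar z_1)j,\qquad z=z_1+z_2j .$$
These manifolds are called *hyperbolic* if $\delta=1$ and *elliptic* if $\delta=-1$.

Let $\mathfrak s=\mathfrak{sl}_3(\mathfrak A)$, and let $\mathfrak b\supset\mathfrak n$ be its lower triangular and strictly lower triangular subalgebras. Let $\widehat B$ be the group of invertible lower triangular matrices over $\mathfrak A$, modulo scalars. Define involutive automorphisms of $\mathfrak s$ and $\widehat B$ by
$$\tau(m)=-J\bar m^TJ^{-1},\qquad \tau(g)=J(\bar g^T)^{-1}J^{-1},\qquad J=\begin{pmatrix}0&0&-i/2\\0&1&0\\ i/2&0&0\end{pmatrix}.$$
The fixed algebra is $\mathfrak g=\mathfrak{su}^\delta(2,1)$. The fixed group $B\subset\widehat B$ has Lie algebra $\mathfrak g\cap\mathfrak b$. Solving $gJ\bar g^T\in\mathfrak A^*J$ with $g_{11}=1$ shows that $B$ consists of the matrices
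$$\begin{pmatrix}1&0&0\\-2i\bar A&C&0\\-(R+iA\bar A)&CA&C\bar C\end{pmatrix},\qquad C\in\mathfrak A^*,\ A\in\mathfrak A,\ R\in\mathfrak A_{\mathbb R}. \tag{1}$$
Thus $B$ is connected. By [ES], these matrices form the identity component $\mathrm{Aut}_{0,e}(Q)$ of the isotropy group of the quadric $Q=\{\operatorname{Im}w=z\bar z\}$. This fact serves only to match the notation of [EIS].

**Theorem.** *To each oriented $M\in\mathcal C^\delta$ one can associate a left principal $B$-bundle $\pi:P\to M$ and a $\mathfrak g$-valued 1-form $\omega$ on $P$ with the following properties.*

**(a)** *The map $\omega:T_uP\to\mathfrak g$ is an isomorphism for every $u\in P$.*

**(b)** *The form $\omega$ reproduces the generators of the $B$-action, and $L_h^*\omega=\operatorname{Ad}(h)\omega$ for all $h\in B$.*

**(c)** *Every orientation-preserving CR isomorphism $f:M_1\to M_2$ lifts to a diffeomorphism $F:P_1\to P_2$ with $F^*\omega_2=\omega_1$.*

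**(d)** *Every diffeomorphism $F:P_1\to P_2$ with $F^*\omega_2=\omega_1$ is a lift of an orientation-preserving CR isomorphism.*

This contains [EIS, Theorem 1.1] in full. The groups $G^1$ and $G^2$ of that theorem are the image and kernel of the homomorphism sending (1) to $C\bar C$. Hence
$$P^2:=P\ \longrightarrow\ P^1:=G^2\backslash P\ \longrightarrow\ M$$
are principal bundles with groups $G^2$ and $G^1$. Assertions (i) and (ii) of that theorem are (c) and (d). Its transformation formula, [EIS, (2.59)], holds by (b) with all error coefficients equal to zero.

### 1.2 Previous results

Tanaka [T1] reduced strongly uniform nondegenerate CR structures to parallelisms by prolongation. Ezhov, Isaev and Schmalz [EIS] obtained the two-step reduction above by a long computation in the style of Chern.

A true Cartan connection was found by Schmalz and Slovák [SSl], and extended to partially integrable structures by Čap and Schmalz [ČSz]. Schmalz and Spiro [SSp] later gave an explicit construction of Chern–Moser type.

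The simplest earlier proof known to me is that of [SSl, ČSz]. It identifies the CR structure with the structure underlying a parabolic geometry, and then applies the theorem of Tanaka [T2], Morimoto [M] and Čap–Schichl [ČSc]. Even with the streamlined proofs in [ČSl, §3.1] and [Č], this route needs three further ingredients:

- the Hodge decomposition for Kostant's codifferential;
- the vanishing of $H^1(\mathfrak g_-,\mathfrak g)$ in positive degrees, usually taken from Kostant's theorem [K];
- general inductive theorems on normalizing Cartan connections and on their uniqueness up to bundle automorphism.

### 1.3 What is new

The existence of a Cartan connection is known; the contribution here is the proof. All three ingredients above are replaced by the elementary Lemmas 1–3. They show that, on a manifold of any dimension, a 1-form $\theta$ and two line fields in its kernel, paired nondegenerately by $d\theta$, determine a canonical $\mathfrak{sl}_3$-connection.

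The key is the normalization (N1)–(N4). Its invariance can be read off from the rows and columns of triangular matrices, and it can be solved by successive substitution. I do not claim that the resulting form coincides with those in the papers cited above.

Several ideas are borrowed. Viewing $M$ as Cartan's three-dimensional geometry [Ca] with scalars in $\mathfrak A$ comes from [ES, EIS]. A splitting of the tangent bundle like the one below appears in [SSl]. Normalizing in a local gauge is classical; see [DK] for two line fields in dimension three. Condition (N1) is the usual way to extend a partial connection on a contact manifold [EG], and (N4) is modelled on one term of Kostant's codifferential.

**Conventions.** Functions and forms have coefficients in $\mathfrak A$. Vector fields on an open set $U$ are sections of $\mathcal T=TU\otimes_{\mathbb R}\mathfrak A$. Forms and Lie brackets are extended $\mathfrak A$-linearly, exactly as in ordinary complexification. The matrix units are $E_{kl}$.

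As in [EIS], the curvature of an $\mathfrak s$-valued 1-form is $\Omega=d\omega-\omega\wedge\omega$. Maps $g:U\to\widehat B$ act on such forms on the left by
$$g\cdot\omega=g\omega g^{-1}+dg\,g^{-1}-\tfrac13\operatorname{tr}(dg\,g^{-1})I .$$
The last term is closed and scalar, so $g\cdot\omega$ has curvature $g\Omega g^{-1}$.

## 2. The normalization

Let $U$ be a manifold with a splitting $\mathcal T=D\oplus K$ into bundles of $\mathfrak A$-modules. Call an $\mathfrak s$-valued 1-form $\omega$ *adapted* if $\omega(K)\subset\mathfrak b$ and $\omega$ induces an isomorphism $D\to\mathfrak s/\mathfrak b$ at every point. Let $\sigma$ be the inverse isomorphism. The *frame* of $\omega$ is
$$(X,Y,Z)=(\sigma E_{12},\ \sigma E_{23},\ \sigma E_{13}).$$

Call an adapted form *normal* if its curvature and its frame satisfy the following conditions.

**(N1)** $\Omega(X,Y)=0$.

**(N2)** The last column of $\Omega(Z,X)$ and the first row of $\Omega(Z,Y)$ vanish.

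**(N3)** $\Omega_{12}(Z,X)=\Omega_{23}(Z,Y)$.

**(N4)** For all $W\in K$,
$$\rho(W):=[E_{21},\Omega(W,X)]+[E_{32},\Omega(W,Y)]+[E_{31},\Omega(W,Z)]=0 .$$

The pairing $\operatorname{tr}(uv)$ makes $\mathfrak n$ dual to $\mathfrak s/\mathfrak b$, and $\rho$ is a contraction. So for *any* dual bases $(u_k)$ of $\mathfrak n$ and $(v_k)$ of $\mathfrak s/\mathfrak b$,
$$\rho(W)=\sum_k[u_k,\Omega(W,\sigma v_k)]. \tag{2}$$

**Lemma 1.** *If $\omega$ is normal, so is $\tilde\omega=g\cdot\omega$ for every $g:U\to\widehat B$.*

*Proof.* Since $\tilde\omega\equiv g\omega g^{-1}$ modulo $\mathfrak b$, the form $\tilde\omega$ is adapted and $\tilde\sigma(v)=\sigma(g^{-1}vg)$. With $a=g_{22}/g_{11}$ and $b=g_{33}/g_{22}$, this gives
$$\tilde X=aX,\qquad \tilde Y=bY,\qquad \tilde Z\equiv abZ \pmod{X,Y}. \tag{3}$$
So (N1) is preserved. Using (N1), we get
$$\tilde\Omega(\tilde Z,\tilde X)=a^2b\;g\,\Omega(Z,X)\,g^{-1},\qquad \tilde\Omega(\tilde Z,\tilde Y)=ab^2\;g\,\Omega(Z,Y)\,g^{-1}.$$

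Conjugation by a lower triangular matrix preserves the vanishing of the last column, and also that of the first row. This gives (N2).

If $m_{13}=0$, conjugation by $g$ divides $m_{12}$ by $a$ and $m_{23}$ by $b$. So both sides of (N3) are multiplied by $ab$.

Finally, (2) with the dual bases $gu_kg^{-1}$ and $gv_kg^{-1}$ gives $\tilde\rho=g\rho g^{-1}$, which proves (N4). ∎

## 3. Solving the normalization

A *datum* on $U$ is a triple $s=(\theta,X,Y)$, consisting of a 1-form and two vector fields, such that
$$\theta(X)=\theta(Y)=0,\qquad d\theta(X,Y)=1 .$$
It is *equivalent* to $((ab)^{-1}\theta,\,aX,\,bY)$ for any $a,b:U\to\mathfrak A^*$. Put
$$Z=[Y,X],\qquad D=\operatorname{span}_{\mathfrak A}(X,Y,Z),\qquad K=\{W\in\ker\theta:\ d\theta(W,X)=d\theta(W,Y)=0\}.$$
Then $\theta(Z)=1$. The three forms $\theta,\ d\theta(\cdot,Y),\ d\theta(X,\cdot)$ that define $K$ have a unitriangular matrix of values on $Z,X,Y$. Hence $\mathcal T=D\oplus K$. Equivalent data give the same $D$ and $K$, and therefore the same notion of normality.

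**Lemma 2.** *For each datum $s$ there is exactly one normal form $\omega=\omega_s$ that has frame $(X,Y,Z)$ and satisfies $\omega_{11}(Z)=\omega_{33}(Z)$.*

*Proof.* Let $\xi,\eta,\theta$ be the forms that vanish on $K$ and are dual to $X,Y,Z$. The adapted forms with this frame are
$$\omega=\begin{pmatrix}\alpha&\xi&\theta\\ \mu&-\alpha-\beta&\eta\\ \psi&\nu&\beta\end{pmatrix},$$
where $\alpha,\beta,\mu,\nu,\psi$ are arbitrary 1-forms. We determine their values on $K$ and on $X,Y,Z$.

*Step 1: the shape of (N4).* Give $E_{kl}$ degree $k-l$, and let $\omega^{(k)}$ be the part of $\omega$ of degree $k$. For $W\in K$, substitute
$$\Omega(W,V)=d\omega(W,V)+[\omega(V),\omega(W)],\qquad V=X,Y,Z,$$
into $\rho(W)$. The matrices $\omega(W)$, $\omega(X)-E_{12}$, $\omega(Y)-E_{23}$ and $\omega(Z)-E_{13}$ contain only nonnegative degrees, and bracketing with $\mathfrak n$ raises degree.

The only terms of negative degree in $\rho(W)$ are therefore multiples of $d\theta(W,X)$ and $d\theta(W,Y)$, which vanish. For $k=0,1,2$, the part of degree $k$ is
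$$\Box\,\omega^{(k)}(W)+r_k(W). \tag{4}$$
Here $r_k$ is tensorial in $W$ and involves only the forms $\omega^{(l)}$ and $d\omega^{(l)}$ with $l<k$, and
$$\Box m=[E_{21},[E_{12},m]]+[E_{32},[E_{23},m]]+[E_{31},[E_{13},m]].$$

For trace-free diagonal $m$ we have $(\Box m)_{kk}=\sum_l(m_{kk}-m_{ll})=3m_{kk}$. For $m=E_{21},E_{32},E_{31}$, the three summands of $\Box m$ are $m$ times $(2,0,1)$, $(0,2,1)$, $(1,1,2)$ respectively. So $\Box$ is multiplication by $3,3,4$ in degrees $0,1,2$.

Thus (N4) amounts to three formulas, which for $k=0,1,2$ prescribe $\omega^{(k)}|_K$ in terms of the forms of lower degree. The formula for $k=0$ gives $\alpha|_K$ and $\beta|_K$ in terms of $\xi,\eta,\theta$.

*Step 2: (N1)–(N3).* Matrix multiplication gives
$$\begin{aligned}
\Omega_{13}&=d\theta-\xi\wedge\eta+\theta\wedge(\alpha-\beta),\\
\Omega_{12}&=d\xi+\xi\wedge(2\alpha+\beta)-\theta\wedge\nu, &\qquad \Omega_{11}&=d\alpha-\xi\wedge\mu-\theta\wedge\psi,\\
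\Omega_{23}&=d\eta-\eta\wedge(\alpha+2\beta)+\theta\wedge\mu, & \Omega_{33}&=d\beta+\eta\wedge\nu+\theta\wedge\psi .
\end{aligned}$$
Write $\gamma_V$ for $\gamma(V)$. Since $Z=[Y,X]$, every 1-form $\gamma$ satisfies
$$d\gamma(X,Y)=X\gamma_Y-Y\gamma_X+\gamma_Z .$$
The identities $\Omega_{13}(X,Y)=0$ and $\operatorname{tr}\Omega=0$ hold automatically. So (N1)–(N3) consist of $7+6+1=14$ scalar equations. We list all of them, in the order in which they are solved.

**(i)** Four equations determine $\alpha_X,\beta_X,\alpha_Y,\beta_Y$:
$$\begin{aligned}
0&=\Omega_{23}(X,Y)=\alpha_X+2\beta_X, &\qquad 0&=\Omega_{13}(Z,X)=d\theta(Z,X)+\alpha_X-\beta_X,\\
0&=\Omega_{12}(X,Y)=2\alpha_Y+\beta_Y, & 0&=\Omega_{13}(Z,Y)=d\theta(Z,Y)+\alpha_Y-\beta_Y .
\end{aligned}$$

**(ii)** Two equations determine $\mu_X,\nu_Y$:
$$0=\Omega_{23}(Z,X)=d\eta(Z,X)+\mu_X,\qquad 0=\Omega_{12}(Z,Y)=d\xi(Z,Y)-\nu_Y .$$

**(iii)** We require $\alpha_Z=\beta_Z$; call this common value $\lambda$. Three equations involve it:
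$$\begin{aligned}
0&=\Omega_{11}(X,Y)=X\alpha_Y-Y\alpha_X+\lambda-\mu_Y,\\
0&=\Omega_{33}(X,Y)=X\beta_Y-Y\beta_X+\lambda-\nu_X,\\
0&=\Omega_{23}(Z,Y)-\Omega_{12}(Z,X)=d\eta(Z,Y)-d\xi(Z,X)+6\lambda+\mu_Y+\nu_X .
\end{aligned}$$
Their sum determines $8\lambda$, and the first two then determine $\mu_Y,\nu_X$. Together with Step 1, this determines the forms $\alpha$ and $\beta$ on all of $\mathcal T$.

**(iv)** Two equations determine $\psi_X,\psi_Y$:
$$0=\Omega_{33}(Z,X)=d\beta(Z,X)+\psi_X,\qquad 0=\Omega_{11}(Z,Y)=d\alpha(Z,Y)-\psi_Y .$$

**(v)** Now $\omega(X)$ and $\omega(Y)$ are known. The three entries below the diagonal of
$$0=\Omega(X,Y)=\omega(Z)+X\omega(Y)-Y\omega(X)-[\omega(X),\omega(Y)]$$
determine $\mu_Z,\nu_Z,\psi_Z$.

*Step 3: the rest of (N4).* The restrictions of $\mu,\nu,\psi$ to $K$ have not yet occurred. The vanishing of (4) for $k=1$ determines $\mu|_K$ and $\nu|_K$. Its vanishing for $k=2$ then determines $\psi|_K$.

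Every condition has now been imposed, and each step has a unique solution, which is smooth. ∎

**Lemma 3.** *If $s$ and $t$ are equivalent data on $U$, there is exactly one map $g_{ts}:U\to\widehat B$ with $g_{ts}\cdot\omega_s=\omega_t$.*

*Proof.* Write $t=(\theta,X,Y)$ and $Z=[Y,X]$. By Lemma 1, every $g\cdot\omega_s$ is normal. By Lemma 2, it equals $\omega_t$ exactly when its frame is $(X,Y,Z)$ and its $(1,1)$ and $(3,3)$ entries agree on $Z$.

Factor $g=ng_0$, with $n$ unipotent and $g_0$ diagonal. By (3), the conditions on $X$ and $Y$ determine $g_0$ modulo scalars and do not restrict $n$. The $(1,3)$ entry of $g_0\cdot\omega_s$ is then $\theta$, so the matrix $m=(g_0\cdot\omega_s)(Z)$ has $m_{13}=1$.

Since $dn\,n^{-1}$ is strictly lower triangular, the remaining conditions say that $\tilde m=nmn^{-1}$ satisfies $\tilde m_{12}=\tilde m_{23}=0$ and $\tilde m_{11}=\tilde m_{33}$. For $n=I+xE_{21}+yE_{32}+zE_{31}$, they read
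$$m_{12}-y=0,\qquad m_{23}+x=0,\qquad m_{11}-xm_{12}+xy-z=m_{33}+ym_{23}+z .$$
These equations have a unique solution $(x,y,z)$, and it is smooth. ∎

## 4. The data of a CR manifold

Let $M\in\mathcal C^\delta$ be oriented, with complex tangent bundle $H\subset TM$. The orientation of $M$ and the complex orientation of $H$ orient $TM/H$. Orient $\mathfrak A_{\mathbb R}$ by the basis $(1,j)$.

A *Levi coframe* on $U\subset M$ is a smooth pair $(\theta,\zeta)$ with the following properties:

- $\theta$ is an $\mathfrak A_{\mathbb R}$-valued 1-form with kernel $H$, and the induced isomorphisms $T_pM/H_p\to\mathfrak A_{\mathbb R}$ preserve orientation;
- $\zeta:H\to\mathfrak A$ is a complex-linear isomorphism on each fibre;
- on $H$ we have
$$d\theta=2i\,\zeta\wedge\bar\zeta . \tag{5}$$

By integrability, $d\theta|_H$ has type $(1,1)$. So (5) says precisely that $\zeta$ and $\theta$ identify the Levi form with $(z,w)\mapsto 2z\bar w$.

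**Lemma 4.** *Levi coframes exist near every point. Any two are related on their common domain by $(\tilde\theta,\tilde\zeta)=(C\bar C\theta,\ C\zeta)$, with $C$ a smooth $\mathfrak A^*$-valued function.*

*Proof.* We find the stabilizer of the form $z\bar w$ in $GL_{\mathbb C}(\mathfrak A)\times GL_{\mathbb R}(\mathfrak A_{\mathbb R})$. Suppose that $Sz\,\overline{Sw}=T(z\bar w)$ for all $z,w$, where $T$ is extended complex-linearly.

Then $S$ preserves the set of zero divisors, which is the union of the two axes of $\mathfrak A\cong\mathbb C\times\mathbb C$. It either preserves each axis or exchanges them. So $Sz=Cz$ or $Sz=Cz'$ for some $C\in\mathfrak A^*$, and correspondingly $Tz=C\bar Cz$ or $Tz=C\bar Cz'$. As $\mathfrak A^*$ is connected, $\det T>0$ in the first case and $\det T<0$ in the second. This proves the second assertion.

The group has dimension 12, the stabilizer has dimension 4, and the space of $\mathbb R^2$-valued Hermitian forms on $\mathbb C^2$ has dimension 8. So the orbit map is a submersion and has smooth local sections. Hence the pointwise equivalence in the definition of $\mathcal C^\delta$ can locally be chosen smoothly, which gives (5). If the orientation is wrong, replace $(\theta,\zeta)$ by $(\theta',\zeta')$. ∎

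Take a Levi coframe and write $\zeta=\zeta^1+j\zeta^2$, so that $\zeta'=\zeta^1-j\zeta^2$. Since $j$ is a unit, the forms $\zeta,\ 2i\bar\zeta,\ \zeta',\ \bar\zeta'$ are an $\mathfrak A$-basis of the dual of $H\otimes_{\mathbb R}\mathfrak A$. Let $X,Y,W_1,W_2$ be the dual basis.

By (5), $s=(\theta,X,Y)$ is a datum and $W_1,W_2\in K$. Consequently
$$(\omega_s)_{13}=\theta,\qquad (\omega_s)_{12}\big|_H=\zeta . \tag{6}$$
Replacing $\zeta$ by $C\zeta$ multiplies each of the four basis forms by a unit. So by Lemma 4, any two Levi coframes give equivalent data on their common domain.

**Lemma 5.** *For data $s,t$ coming from Levi coframes, $\omega_s$ is $\mathfrak g$-valued on real tangent vectors, and $g_{ts}$ is $B$-valued.*

*Proof.* The form $\theta$ is real, and the definitions give
$$\begin{aligned}
\bar X&=2iY, &\bar Y&=\tfrac i2X, &\bar Z&=Z,\\
\tau E_{12}&=2iE_{23},\qquad &\tau E_{23}&=\tfrac i2E_{12},\qquad &\tau E_{13}&=E_{13}.
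\end{aligned}\tag{7}$$
In particular $\bar K=K$. Moreover, $\tau$ is antilinear, preserves $\mathfrak b$ and $\mathfrak n$, and satisfies $\operatorname{tr}(\tau u\,\tau v)=\overline{\operatorname{tr}(uv)}$.

For $\omega=\omega_s$, put $\omega^\tau(V)=\tau(\omega(\bar V))$. Its curvature is $\Omega^\tau(V_1,V_2)=\tau(\Omega(\bar V_1,\bar V_2))$. By (7), $\omega^\tau$ is adapted, has the same frame as $\omega$, and satisfies (N1). We check the other conditions of Lemma 2.

- (N2) holds because $\tau$ exchanges matrices with zero first row and matrices with zero last column.
- (N3) holds because $\Omega^\tau_{12}(Z,X)=\overline{\Omega_{23}(Z,Y)}$ and $\Omega^\tau_{23}(Z,Y)=\overline{\Omega_{12}(Z,X)}$.
- (N4) holds because (2), with the dual bases $\tau u_k$ and $\tau v_k$, gives $\rho^\tau(W)=\tau(\rho(\bar W))$.
- Finally, $\omega^\tau_{11}(Z)=-\overline{\omega_{33}(Z)}$ and $\omega^\tau_{33}(Z)=-\overline{\omega_{11}(Z)}$ are equal.

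By uniqueness, $\omega_s^\tau=\omega_s$, which is the first assertion. Applying $\tau$ to $g_{ts}\cdot\omega_s=\omega_t$ now gives $\tau(g_{ts})\cdot\omega_s=\omega_t$. By Lemma 3, $\tau(g_{ts})=g_{ts}$. ∎

## 5. Proof of the Theorem

Let $s$ run over the data of all Levi coframes on $M$, with domains $U_s$. The uniqueness in Lemma 3 gives $g_{rt}g_{ts}=g_{rs}$ on triple overlaps. So the sets $U_s\times B$ glue to a left principal $B$-bundle $P$ under the identifications
$$(p,g)_t\sim(p,\ g\,g_{ts}(p))_s .$$
On $U_s\times B$ define $\omega=g\cdot\omega_s$, where $g$ is now the fibre coordinate. These forms are $\mathfrak g$-valued by Lemma 5. They agree on overlaps, because $(g\,g_{ts})\cdot\omega_s=g\cdot\omega_t$.

**(a)** On each fibre, $\omega$ is the right-invariant Maurer–Cartan form of $B$. So it maps the vertical space isomorphically onto $\mathfrak g\cap\mathfrak b$.

By (7), the map $m\mapsto(m_{12},m_{13})$ identifies $\mathfrak g/(\mathfrak g\cap\mathfrak b)$ with $\mathfrak A\oplus\mathfrak A_{\mathbb R}$. By (6), $\omega_s$ therefore induces an isomorphism $T_pM\to\mathfrak g/(\mathfrak g\cap\mathfrak b)$. So does $g\omega_sg^{-1}$, and (a) follows.

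**(b)** The Maurer–Cartan form reproduces the generators of the action. For constant $h\in B$,
$$L_h^*\omega=(hg)\cdot\omega_s=h\,\omega\,h^{-1}.$$

**(c)** Pull-back by $f$ is a bijection between the Levi coframes of $M_2$ and those of $M_1$. The uniqueness in Lemmas 2 and 3 gives
$$\omega_{f^*s}=f^*\omega_s,\qquad g_{f^*t,\,f^*s}=g_{ts}\circ f .$$
Hence the maps $(p,g)_{f^*s}\mapsto(f(p),g)_s$ glue to the required diffeomorphism $F$.

**(d)** The map $F$ preserves the vertical distributions, since these equal $\omega^{-1}(\mathfrak g\cap\mathfrak b)$. The fibres are connected, so $F$ and $F^{-1}$ both descend to the bases. Thus $F$ covers a diffeomorphism $f:M_1\to M_2$.

In a chart, with $g$ written as in (1), formula (6) gives
$$\omega_{13}=(C\bar C)^{-1}\pi^*\theta,\qquad \omega_{12}=C^{-1}\pi^*\zeta\quad\text{on }\ker\omega_{13}.$$
Choose Levi coframes $(\theta_1,\zeta_1)$ near $p$ and $(\theta_2,\zeta_2)$ near $f(p)$. Evaluating $F^*\omega_2=\omega_1$ at a point over $p$, we find $c\in\mathfrak A^*$ such that
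$$\theta_2\circ df_p=c\bar c\,\theta_1,\qquad \zeta_2\circ df_p=c\,\zeta_1\quad\text{on }H_p .$$
So $df_p$ maps $H_p$ complex-linearly onto $H_{f(p)}$ and preserves the orientation of the quotient $TM/H$. Therefore $f$ is an orientation-preserving CR isomorphism. ∎

**Remark.** Integrability was used only to know that $d\theta|_H$ has type $(1,1)$. The proof therefore applies unchanged to the partially integrable structures of [ČSz] on oriented manifolds.
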